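\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
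\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Exact dimension for badly approximable affine forms]{Exact dimension formulas for badly approximable affine forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\eps>0$ and $b\in\R^m$, consider the real $m\times n$ matrices $A$ with
$$\liminf_{\mb q\in\Z^n,\ \|\mb q\|\to\infty}\|\mb q\|^n\langle A\mb q-b\rangle^m\ge\eps .$$
Kim, Kim and Lim bounded the Hausdorff dimension of this set by $mn-c_0\eps^{M_0}$. We determine the dimension exactly, for all $m,n$, all targets $b$ and arbitrary weights, when $\eps$ is below a threshold independent of $b$. It is given by the escape rate of a diagonal flow, and it depends on $b$ only through the order of $b$ in $\R^m/\Z^m$. In particular, all irrational targets give the same dimension, which is exactly $m$ less than the dimension of the set of $\eps$-badly approximable pairs $(A,b)$.
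\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Inhomogeneous Diophantine approximation asks how closely the multiples of a real number $\alpha$ approach a target $b$ modulo $\Z$. For almost every $\alpha$, the lower limit of $|k|\operatorname{dist}(k\alpha-b,\Z)$ as $|k|\to\infty$ is zero, and systems of linear forms behave in the same way. We study the size of the set where this lower limit is at least $\eps$, and how that size depends on the target.

Fix weights $r_1\ge\dots\ge r_m>0$ and $s_1\ge\dots\ge s_n>0$ with $\sum r_i=\sum s_k=1$, and put
$$d=m+n,\qquad \chi=r_1+s_1 .$$
The unweighted case is $r_i=1/m$, $s_k=1/n$. For $\mb x\in\R^m$ and $\mb y\in\R^n$, write $\|\mb x\|_{\mb r}=\max|x_i|^{1/r_i}$, $\|\mb y\|_{\mb s}=\max|y_k|^{1/s_k}$ and $\langle\mb x\rangle_{\mb r}=\min_{\mb p\in\Z^m}\|\mb x-\mb p\|_{\mb r}$. Let
\begin{align*}
\Bad(\eps)&=\Big\{(A,b)\in M_{m,n}(\R)\times\R^m:\liminf_{\mb q\in\Z^n,\ \|\mb q\|_{\mb s}\to\infty}\|\mb q\|_{\mb s}\langle A\mb q-b\rangle_{\mb r}\ge\eps\Big\},\\
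\Bad^b(\eps)&=\{A\in M_{m,n}(\R):(A,b)\in\Bad(\eps)\}.
\end{align*}
Hausdorff and packing dimensions always refer to the Euclidean metric.

For $b=0$, the asymptotic behavior of $\dim_H\Bad^0(\eps)$ as $\eps\to0$ was found by Hensley \cite{Hen} when $m=n=1$, and by Simmons \cite{Sim} for unweighted matrices, improving on \cite{BK}. Kleinbock and Mirzadeh \cite{KMi} gave an upper bound with weights. For general $b$ in the unweighted case, $\bigcup_{\eps>0}\Bad^b(\eps)$ has full dimension \cite{ET}, whereas no single $\Bad^b(\eps)$ does \cite{KL}. Kim, Kim and Lim \cite[Theorem 1.1]{KKL} made the latter statement effective: in the unweighted case,
\begin{equation}\label{KKL}
\dim_H\Bad^b(\eps)\le mn-c_0\eps^{M_0}
\end{equation}
with $c_0,M_0>0$ depending only on $d$. At the other end of the range, Mirzadeh \cite{Mir} recently showed that, in the unweighted case with $d\ge3$, the set $\bigcap_{\eps>0}\Bad^b(\eps)$ has dimension $mn-mn/d$ for every $b\notin\Z^m$.

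Our first result replaces \eqref{KKL} by an identity. No Diophantine condition is imposed on $b$.

\begin{thm}\label{thm1}
There is $\eps_0>0$, depending only on the weights, such that for all $0<\eps<\eps_0$ and all $b\in\R^m\setminus\Q^m$,
$$\dim_H\Bad^b(\eps)=\dim_H\Bad(\eps)-m .$$
In particular, the left-hand side is the same for all irrational targets.
\end{thm}

The common value has a dynamical description, which also covers rational targets. Let $Y=\ASL_d(\R)/\ASL_d(\Z)$ be the space of grids $y=x+w$, where $x\subset\R^d$ is a unimodular lattice and $w\in\R^d$. The \emph{order} of $y$ is the order of $w$ in $\R^d/x$, and the order of a target $b$ is its order in $\R^m/\Z^m$. For $q\in\N$, let $Y_q$ be the set of grids of order $q$, and let $Y_\infty=Y$. Let $m_q$ be the natural $\SL_d(\R)$-invariant probability measure on $Y_q$, so that $m_\infty$ is Haar measure. For $y\in Y_q$, we write $\Lambda_y$ for the set of points of $y$, with the origin omitted when $q=1$. Put
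\begin{gather*}
a_t=\diag(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),\\
Q_\eps=\{(\mb x,\mb y):\|\mb x\|_{\mb r}<\eps^{s_1/\chi},\ \|\mb y\|_{\mb s}<\eps^{r_1/\chi}\},\qquad
\cL_\eps=\{y\in Y_q:\Lambda_y\cap Q_\eps=\varnothing\},\\
S_\eps(t)=\{y\in Y_q:a_\tau y\in\cL_\eps\text{ for }0\le\tau\le t\},\qquad p_q(\eps,t)=m_q(S_\eps(t)).
\end{gather*}

\begin{thm}\label{thm2}
Let $0<\eps<\eps_0$ and $q\in\N\cup\{\infty\}$. There is a number $\lambda_q(\eps)$, the escape rate, such that
\begin{equation}\label{finite}
|\lambda_q(\eps)\,t+\log p_q(\eps,t)|\le1\qquad\text{for all }t\ge0 .
\end{equation}
For every target $b$ of order $q$,
\begin{equation}\label{formula}
\dim_H\Bad^b(\eps)=\dim_P\Bad^b(\eps)=mn-\frac{\lambda_q(\eps)}{\chi}.
\end{equation}
Moreover, for every nonempty set $\cB\subset\R^m\setminus\Q^m$,
\begin{equation}\label{product}
\dim_H\{(A,b)\in\Bad(\eps):b\in\cB\}=mn-\frac{\lambda_\infty(\eps)}{\chi}+\dim_H\cB .
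\end{equation}
\end{thm}

\begin{thm}\label{thm3}
The escape rates have the following properties on $(0,\eps_0)$.
\begin{enumerate}
\item Each $\lambda_q$ is continuous, and $\lambda_q(\eps)\to\lambda_\infty(\eps)$ as $q\to\infty$.
\item $\lambda_q(\eps)\asymp\eps$, with constants depending only on the weights.
\item $\lim_{\eps\to0}\lambda_\infty(\eps)/\eps=2^d$, while $\limsup_{\eps\to0}\lambda_q(\eps)/\eps\le2^d(1-(q+1)^{-d})$ for finite $q$.
\end{enumerate}
\end{thm}

By (3), the conclusion of Theorem \ref{thm1} fails for each rational target once $\eps$ is small in terms of its order. By (2) and monotonicity in $\eps$, the optimal exponent in \eqref{KKL} is $M_0=1$, for all weights:

\begin{cor}
There is $c>0$, depending only on the weights, such that $\dim_H\Bad^b(\eps)\le mn-c\min(\eps,1)$ for all $b$ and all $\eps>0$. For irrational $b$, the codimension is asymptotic to $2^d\eps/\chi$ as $\eps\to0$.
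\end{cor}

\begin{rem}
It is natural to ask whether Theorem \ref{thm1} holds for every $\eps>0$. We have neither proved nor disproved this. Our argument needs the mass lost per unit time to be small compared with a spectral gap.
\end{rem}

\subsection{Discussion of the proofs}
Formulas relating dimension to an escape rate are familiar for expanding maps with holes; see \cite{FP,FJR}. The difficulty here is that the matrices with a fixed target form a single orbit of the group
$$U=\left\{u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}:A\in M_{m,n}(\R)\right\},$$
which is smaller than the unstable horospherical subgroup of $\ASL_d(\R)$. If $b$ is a Liouville vector, the translates of this orbit also follow the sets $Y_q$ for very long times. The argument has three steps.

First, we push the orbit by $a_t$ and discard an arbitrary small proportion of it at each step. We show that every limit of the normalized measures has a density in $L^4$ after smoothing along one copy of $\SL_2(\R)$. As in \cite{KKL}, the arithmetic input is the effective equidistribution theorem of W.~Kim \cite{Kim}. It only serves to start an iteration driven by the spectral gap, so the final bound does not depend on $b$. A spectral gap is used in a similar spirit by Bourgain \cite{Bou} for stationary measures. We also use Margulis' thickening \cite{KM96}, the factorization of the flow from \cite{KM12}, and height functions in the manner of \cite{EMM}.

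Second, we show that such a measure gives $S_\eps(t)$ the mass $p_q(\eps,t)$, up to a factor close to $1$ that does not depend on $t$. The measure is smooth in the unstable direction, and the set is nearly invariant in the stable direction. These directions do not commute, which yields a gain of regularity. This mechanism is familiar from Dolgopyat's work \cite{Dol} and from projection theorems \cite{PS}.

Third, we pass from measure to dimension. For the lower bound, we suppose that $\Bad^b(\eps)$ has an efficient cover, and we discard the cover along with everything else. The process still survives, which is a contradiction. The bookkeeping resembles that of the Cantor constructions in \cite{BV} and the counting arguments in \cite{RS}.

Section \ref{sec2} contains preliminaries and the gain of regularity. The first step is carried out in Section \ref{sec3}. Section \ref{sec4} completes the second step and proves Theorem \ref{thm3}. The upper and lower dimension bounds are proved in Sections \ref{sec5} and \ref{sec6}.

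\section{Preliminaries}\label{sec2}
The letters $c,C$ denote positive constants that may change from line to line. These, and all implied constants, depend only on the weights unless we indicate otherwise. In particular, they do not depend on $q$. Vectors are measured by the supremum norm $\|\cdot\|$. We write $G=\SL_d(\R)$, $X=Y_1$, and $\pi:Y\to X$ for the projection. For finite $q$, the space $Y_q$ is the quotient of $G$ by a congruence subgroup. We put
$$\ell=\frac{\log2}{r_m+s_n},\qquad a=a_\ell .$$

\subsection{Correspondence with dynamics}
Averaging over the fibers of $\pi$, and using Siegel's formula for primitive vectors when $q<\infty$, gives
\begin{equation}\label{Siegel}
\int\#(\Lambda_y\cap D)\,dm_q(y)=\vol(D)
\end{equation}
for Borel sets $D\subset\R^d$. A grid lies in $S_\eps(t)$ if and only if $\Lambda_y$ misses the open set
$$D_\eps(t)=\bigcup_{0\le\tau\le t}a_{-\tau}Q_\eps,\qquad \vol D_\eps(t)=2^d\eps(1+t).$$
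Thus $S_\eps(t)$ is closed, and it lies in the interior of $S_{\eps'}(t)$ when $\eps'<\eps$. By \eqref{Siegel}, $p_q(\eps,t)$ is continuous in $\eps$.

Let $y_{A,b}=\{(A\mb q+\mb p-b,\mb q):\mb p\in\Z^m,\mb q\in\Z^n\}=u_Ay_{0,b}$. This grid has the same order as $b$. Call $(A,b)$ \emph{degenerate} if $A\mb q-b\in\Z^m$ for some $\mb q\ne0$. The next lemma is Dani's correspondence in the form of \cite{Kle,KKL}.

\begin{lem}\label{Dani}
If $a_ty_{A,b}\in\cL_\eps$ for all large $t$, then $A\in\Bad^b(\eps)$. If $A\in\Bad^b(\eps)$, the pair $(A,b)$ is not degenerate, and $\eps'<\eps$, then $a_ty_{A,b}\in\cL_{\eps'}$ for all large $t$.
\end{lem}

\begin{proof}
For the first statement, given a large $\mb q$, let $e^{-t}\|\mb q\|_{\mb s}$ tend to $\eps^{r_1/\chi}$ from below, and use $e^t\langle A\mb q-b\rangle_{\mb r}\ge\eps^{s_1/\chi}$. For the second, a point of the grid in $a_{-t}Q_{\eps'}$ satisfies $\|\mb q\|_{\mb s}\langle A\mb q-b\rangle_{\mb r}<\eps'$, so $\mb q$ lies in a finite set. For large $t$ its first component must then vanish. Hence the point is the origin, which does not belong to $\Lambda_{y_{A,b}}$.
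\end{proof}

\subsection{Averaging operators}
Let $G_1\cong\SL_2(\R)$ be the subgroup of $G$ acting on the coordinates $1$ and $m+1$. In it, let
$$u^+(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad u^-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad z(s)=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}.$$
Then $a_t$ is the product of $z(\chi t/2)$ and an element commuting with $G_1$. For a Sobolev norm $\cS_1$ on $L^2(Y_q)$ of fixed order, involving only derivatives along $G_1$, we have
\begin{equation}\label{gap}
|\langle a^kf,g\rangle|\ll e^{-ck}\cS_1(f)\cS_1(g)\qquad\text{if }k\ge0\text{ and }\int f\,dm_q=0,
\end{equation}
uniformly in $q$. Indeed, a unitary representation of $\SL_2(\R)\ltimes\R^2$ without $\R^2$-fixed vectors is tempered on $\SL_2(\R)$ \cite[Chapter V, \S3.3]{HT}. Together with Moore's ergodicity theorem, this covers $d\ge3$. For $d=2$ it covers the orthogonal complement of $L^2(X)$ in $L^2(Y)$, and the remaining cases follow from Selberg's $3/16$ theorem \cite{Sel}.

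Juxtaposition of measures denotes convolution. Group elements are identified with point masses, and functions with measures by means of Haar measure or $m_q$. The norm $\|\cdot\|_p$ is that of $L^p(m_q)$, and it is infinite for a measure without a density in $L^p$. We fix the following kernels.
\begin{itemize}
\item For $0<\rho\le1$, $\phi_\rho$ is a smooth symmetric probability density on $G_1$, supported in the $\rho$-ball about the identity, with $\|\phi_\rho\|_{C^i}\ll_i\rho^{-3-i}$. We put $\phi=\phi_1$.
\item $\Phi$ is a smooth symmetric compactly supported probability density on $G_1$ that is positive on a sufficiently large ball.
\item $M^\pm$ is the law of $u^\pm(s)$, where $s$ has a fixed even density $\theta\in C_c^\infty((-1,1))$.
\end{itemize}
If a function $\psi$ on $G_1$ is supported in a fixed compact set, then $|\psi|/\|\psi\|_\infty$ is dominated by a fixed finite sum of translates of $\phi$. Hence, for every positive measure $\sigma$ on $Y_q$,
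\begin{equation}\label{dom}
\|\psi\sigma\|_p\ll\|\psi\|_\infty\|\phi\sigma\|_p .
\end{equation}

\begin{lem}\label{thick}
For $k\ge0$ we have $\phi a^kM^+\le C\,\Phi a^k\Phi\phi$. Moreover, for $0<\rho\le1$ and every finite positive measure $\sigma$ on $Y_q$,
$$\|\phi_\rho a^kM^+\sigma-\sigma(Y_q)\|_2\ll\rho^{-C}e^{-ck}\|\phi\sigma\|_2 .$$
\end{lem}

\begin{proof}
For $0<\delta\le1$, let $W_\delta$ be the law of $u^-(\delta s)z(\delta s')$, where $s,s'$ are independent with density $\theta$. Then $W_\delta'=a^kW_\delta a^{-k}$ is supported in a ball of radius $O(\delta)$. Also, $\psi_\delta=W_\delta M^+$ is a smooth probability density on $G_1$ with $\|\psi_\delta\|_{C^i}\ll_i\delta^{-2-i}$. The first assertion follows from $\phi\ll\Phi W_1'$ and $\psi_1\ll\Phi\phi$.

Similarly, $|\phi_\rho-\phi_\rho W_\delta'|\ll\delta\rho^{-4}\Phi W_1'$. Therefore
$$|\phi_\rho a^kM^+\sigma-\phi_\rho a^k\psi_\delta\sigma|\ll\delta\rho^{-4}\,\Phi a^k\psi_1\sigma ,$$
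and by \eqref{dom} the right-hand side has $L^2$-norm $\ll\delta\rho^{-4}\|\phi\sigma\|_2$. By \eqref{gap}, and \eqref{dom} applied to the derivatives of $\psi_\delta$,
$$\|\phi_\rho a^k\psi_\delta\sigma-\sigma(Y_q)\|_2\ll(\rho\delta)^{-C}e^{-ck}\|\phi\sigma\|_2 .$$
Take $\delta=e^{-c'k}$ with $c'$ small.
\end{proof}

\subsection{Regular measures}

\begin{defi}
A positive measure $\sigma$ on $Y_q$ is \emph{$\beta$-regular} if $\sigma(Y_q)\ge1-\beta$ and $\|\phi_\rho\sigma\|_2\le(1+\beta)\rho^{-\beta}$ for all $0<\rho\le1$.
\end{defi}

For such a measure,
\begin{equation}\label{close}
\|\phi_\rho\sigma-1\|_2^2\le(1+\beta)^2\rho^{-2\beta}-1+2\beta ,
\end{equation}
which tends to $0$ with $\beta$ when $\rho$ is fixed. A regular measure may be singular. Nevertheless, two regular measures become almost independent once they are averaged in opposite directions.

\begin{prop}\label{glue}
For every $\gamma>0$ there is $\beta>0$, independent of $q$, with the following property. If $\sigma$ is a $\beta$-regular measure and $g$ is a bounded $\beta$-regular Borel function, then
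$$\Big|\int M^-g\;d(M^+\sigma)-1\Big|\le\gamma .$$
\end{prop}

\begin{proof}
For $0<\tau\le1$, let $Z_\tau$ be the law of $z(\tau s)$, where $s$ has density $\theta$. Put $\Psi_\tau=M^-Z_\tau M^+$.

\medskip\noindent\textbf{Claim.} As operators on $L^2(Y_q)$, $\|\Psi_\tau-M^-M^+\|\ll\tau^{1/4}$.

\begin{proof}[Proof of Claim]
The measures $M^-z(\tau)$ and $z(\tau)M^-$ differ by $O(|\tau|)$ in total variation. So it suffices to show that $\|(z(\tau)-1)M^-M^+\|\ll|\tau|^{1/4}$ for $|\tau|\le1$. With $\omega=M^-M^+M^+M^-$,
$$\|(z(\tau)-1)M^-M^+\|^2=\|(z(\tau)-1)\,\omega\,(z(\tau)-1)^*\|\le2\|z(\tau)\omega-\omega\|_{\rm TV}.$$
Now $\omega$ is the law of
$$u^-(r)u^+(s)u^-(r')=\begin{pmatrix}1+sr'&s\\ *&1+rs\end{pmatrix},$$
where $(r,s,r')$ has a smooth compactly supported density. For $s\neq0$, left multiplication by $z(\tau)$ is the map
$$(r,s,r')\mapsto\Big(e^{-2\tau}r+\frac{e^{-2\tau}-e^{-\tau}}{s},\ e^\tau s,\ r'+\frac{1-e^{-\tau}}{s}\Big).$$
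Its Jacobian is $e^{-\tau}$. It moves the points of the support with $|s|\ge|\tau|^{1/2}$ by $O(|\tau|^{1/2})$, and the other points have mass $O(|\tau|^{1/2})$. Hence $\|z(\tau)\omega-\omega\|_{\rm TV}\ll|\tau|^{1/2}$.
\end{proof}

Assume $\beta\le1/48$ and put $\rho=\tau^3$. Let $\Psi$ be $\Psi_\tau$ or $\Psi_{\tau/2}$. It has a density with Lipschitz constant $O(\tau^{-2})$, so $|\Psi-\phi_\rho\Psi\phi_\rho|\ll\tau\,\phi\Phi\phi$. Thus, for $f\in L^2(Y_q)$,
\begin{equation}\label{replace}
\langle\Psi\sigma,f\rangle=\langle\Psi\phi_\rho\sigma,\phi_\rho f\rangle+O(\tau\|f\|_*),\qquad \|f\|_*=\big\|\phi|f|\big\|_2\le\|f\|_2 .
\end{equation}
By the Claim,
$$|\langle(\Psi_\tau-\Psi_{\tau/2})\sigma,f\rangle|\ll\tau\|f\|_*+\tau^{1/4-3\beta}\|\phi_\rho f\|_2 .$$
It follows that $\Psi_{2^{-i}}\sigma$ converges in $L^2$ as $i\to\infty$. Its limit is the weak limit $M^-M^+\sigma$. For $f=g$, the last bound is $\ll\tau^{1/4-6\beta}\le\tau^{1/8}$. Summing over dyadic scales and using \eqref{replace} once more, we get for dyadic $\tau$
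$$\int M^-g\;d(M^+\sigma)=\langle M^-M^+\sigma,g\rangle=\langle\Psi_\tau\phi_\rho\sigma,\phi_\rho g\rangle+O(\tau^{1/8}).$$
Choose $\tau$ small, and then $\beta$ small. By \eqref{close}, the main term is then close to $1$.
\end{proof}

\section{Regularity of measures that lose mass slowly}\label{sec3}
In this section we discard a small proportion of a $U$-invariant measure at each step of the flow, and show that what remains is regular. It does not matter which part is discarded.

\subsection{Chains}
Let $U$ act on $Y_q\times\T^{mn}$ by $u_A(y,A')=(u_Ay,A'+A)$. We treat two $U$-invariant probability spaces $(\Omega,\PP)$ at once.
\begin{itemize}
\item In the \emph{Haar model}, $\Omega=Y_q\times\T^{mn}$ with the product measure.
\item In the \emph{leaf model} of a target $b$ of order $q$, $\Omega$ is the closed orbit $\{(y_{A,b},A)\}$. We identify it with $[0,1)^{mn}$, and $\PP$ with Lebesgue measure.
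\end{itemize}
For $\omega=(y,A')\in\Omega$, put $y_j(\omega)=a^jy$. For $j\in\Z$, let
$$B_j=\{u_A:|A_{ik}|\le e^{-(r_i+s_k)\ell j}\text{ for all }i,k\}=a^{-j}B_0a^j .$$
The choice of $\ell$ gives $B_j^2\subset B_{j-1}$. For $j\ge0$, divide $[0,1)^{mn}$ into half-open dyadic boxes whose side in the direction $(i,k)$ lies in $(\frac12e^{-(r_i+s_k)\ell j},e^{-(r_i+s_k)\ell j}]$. We say that these boxes, and their sides, have \emph{level} $j$. A \emph{$j$-cell} is a subset of $\Omega$ of the form $\{(u_Ay,A):A\in R\}$, where $y$ is fixed and $R$ is a box of level $j$. The cells form nested partitions of $\Omega$, and two points of a $j$-cell differ by an element of $B_j$.

\begin{defi}
An \emph{$\eta$-chain} of length $j$ is a sequence of Borel sets $\Omega=K_0\supset K_1\supset\dots\supset K_j$ such that $K_i$ is a union of $i$-cells and $\PP(K_i)\ge e^{-\eta}\PP(K_{i-1})$ for $1\le i\le j$. We put $K_i=\Omega$ for $i<0$, and
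$$K_i^-=\{\omega:B_i\omega\subset K_i\},\qquad K_i^+=B_i^2K_i .$$
The measures $\mu_i^-\le\mu_i\le\mu_i^+$ on $Y_q$ are the images under $y_i$ of the restrictions of $\PP/\PP(K_i)$ to $K_i^-$, $K_i$ and $K_i^+$.
\end{defi}

Below, $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in everything else. We always take $\eta$ so small that the masses in (3) below are at most $2$.

\begin{lem}\label{chain}
For every $\eta$-chain, every $u\in B_0$ and every $k\ge1$,
\begin{enumerate}
\item $u\mu_j^-\le\mu_j\le u\mu_j^+$;
\item $\mu_j^+\le e^{\eta k}a^ku\,\mu_{j-k}^+$;
\item $\mu_j^\pm(Y_q)=1+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u'\in B_j$ we have $u'K_j^-\subset K_j\subset u'K_j^+$. For $u'\in B_{j-k}$ we have $K_j^+\subset B_{j-k}K_{j-k}\subset u'K_{j-k}^+$. Since $\PP$ is $U$-invariant, (1) and (2) follow.

Enlarging a $(j-k)$-cell by $B_j^2$ multiplies its volume by $1+O(2^{-k})$. Hence $\PP(K_j^+)\le(1+O(2^{-k}))e^{\eta k}\PP(K_j)$, and this is also true when $k>j$. Take $k=\lceil\eta^{-1/2}\rceil$. Finally, each point of $K_j\setminus K_j^-$ lies in the $B_j$-enlargement of a $j$-cell contained in $K_j^+\setminus K_j$. So $\PP(K_j\setminus K_j^-)\ll\PP(K_j^+\setminus K_j)$.
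\end{proof}

\subsection{Effective equidistribution}
For $y=x+w\in Y$ and $k\in\N$, put $ky=x+kw$ and
$$\hgt(y)=\max_{v\in x\setminus\{0\}}\|v\|^{-1},\qquad \alpha_k(y)=\max\Big(\hgt(y),\ \max_{v\in ky}\|v\|^{-1}\Big).$$
The map $y\mapsto ky$ commutes with $G$. For $g\in G$, let $\|g\|$ be the largest absolute value of an entry of $g$ or $g^{-1}$. By reduction theory, $\pi(y)=g\Z^d$ for some $g$ with $\|g\|\ll\hgt(y)^{d-1}$. For $w\in\R^d\setminus\Q^d$, put
$$\zeta(w,R)=\min\Big\{N\in\N:\min_{1\le k\le N}\operatorname{dist}(kw,\Z^d)\le N^2/R\Big\}.$$

\begin{thm}[{\cite[Theorem 1.3]{Kim}}]\label{Kim}
Let $\tilde a_t=\diag(e^{nt}I_m,e^{-mt}I_n)$, and let $V\subset U$ be a bounded neighborhood of the identity with smooth boundary. There is $\delta_0>0$ such that the following holds. Let $t\ge0$, $y=g(\Z^d+w)$ and $\zeta=\zeta(w,e^{nt/2})$. If $\|g\|\le\zeta^{\delta_0}$, then for all $F\in C_c^\infty(Y)$,
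$$\frac1{|V|}\int_VF(\tilde a_tuy)\,du=\int F\,dm_\infty+O_V(\cS(F)\zeta^{-\delta_0}).$$
Here $\cS$ is an $L^2$-Sobolev norm of fixed order, weighted by a fixed power of $\hgt$.
\end{thm}

We may assume that $\delta_0\le1$. To verify the hypothesis of this theorem along a chain, we need two recurrence estimates.

\begin{lem}\label{first}
For any weights there are $c_1,t_1>0$ such that, if $t\ge t_1$, $\alpha_k(y)\le e^{c_1t}$ and $R\ge1$, then
$$|\{u\in B_0^2:\alpha_k(a_tuy)>R\}|\ll R^{-1}.$$
\end{lem}

\begin{proof}
Let $\Lambda$ be $\pi(y)\setminus\{0\}$ or $ky$, and put $h=e^{c_1dt}$. The points of $\Lambda$ have norm at least $e^{-c_1t}$. The lattice $\pi(y)$ has a fundamental domain of diameter $O(h)$, so a box with sides $l_1,\dots,l_d$ contains $\ll\prod(l_i+h)$ points of $\Lambda$.

Suppose that $v=(\mb x,\mb y)\in\Lambda$ and $\|a_tu_Av\|<1/R$ for some $u_A\in B_0^2$. Then
$$|y_i|\le e^{s_it}\quad(i\le n),\qquad |x_i+(A\mb y)_i|<e^{-r_it}/R\quad(i\le m).$$
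If $c_1<r_m$ and $t$ is large, this forces $\|\mb y\|\gg\|v\|\ge e^{-c_1t}$. For a given $v$, these $A$ form a set of measure $\ll R^{-m}e^{-t}\|\mb y\|^{-m}$.

There are $\ll h^d$ such points with $\|\mb y\|\le h$. They contribute $\ll R^{-m}e^{-t}h^de^{c_1mt}\le R^{-m}$ if $c_1$ is small. If $c_1d\le s_n$ and $2^i\ge h$, there are $\ll2^{im}\,2^ie^{(1-s_1)t}$ such points with $\|\mb y\|\asymp2^i$. They contribute $\ll R^{-m}2^ie^{-s_1t}$. The sum over $2^i\le2e^{s_1t}$ is $\ll R^{-m}$.
\end{proof}

\begin{lem}\label{tail}
There is $R_0$ such that the following holds for small $\eta$. In the leaf model of $b\notin\Q^m$, let $k\in\N$ and $R\ge R_0$. Then $\mu_j^+\{\alpha_k>R\}\le R^{-1/2}$ for every $\eta$-chain whose length $j$ is large in terms of $b,k,R$.
\end{lem}

\begin{proof}
Let $P_j(R)$ be the supremum of $\mu_j^+\{\alpha_k>R\}$ over all $\eta$-chains of length $j$. Average Lemma \ref{chain}(2) over $u\in B_0$ and apply Lemma \ref{first}. For $t_1/\ell\le i\le j$ this gives
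\begin{equation}\label{rec}
P_j(R)\ll e^{\eta i}\big(R^{-1}+P_{j-i}(e^{c_1\ell i})\big).
\end{equation}
Put $i(R)=\lceil2\log R/(c_1\ell)\rceil$, and assume $\eta\le c_1\ell/8$, so that $e^{\eta i(R)}\ll R^{1/4}$. For a suitable $R_0$, all $R\ge R_0$ and all $j\ge i(R)$, we obtain
\begin{equation}\label{impl}
P_{j-i(R)}(R^2)\le R^{-1}\quad\Longrightarrow\quad P_j(R)\le R^{-1/2}.
\end{equation}

Since $kb\notin\Z^m$, the function $\alpha_k$ is bounded on the orbit $Uy_{0,b}$. Suppose that $j<i(R)$. If $j$ is large in terms of $b$ and $k$, then \eqref{rec} with $i=j$ gives $P_j(R)\ll R^{-3/4}$. For the finitely many other $j$, we have $P_j(R)=0$ once $R$ is large. By \eqref{impl} and induction on $j$, there is $R_1(b,k)$ such that $P_j(R)\le R^{-1/2}$ for all $j\ge0$ and all $R\ge R_1(b,k)$. Finitely many further applications of \eqref{impl} prove the lemma.
\end{proof}

In the leaf model, a chain is a sequence of subsets of $[0,1)^{mn}$, and $\pi_*\mu_j^+$ does not depend on $b$. So Lemma \ref{tail} shows, for every $b$, that the measures $\mu_j^+$ do not escape to infinity as $j\to\infty$, uniformly over $\eta$-chains.

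For a compactly supported Lipschitz function $F$, let $\cN(F)$ be the maximum of $1$, $\|F\|_\infty$, the Lipschitz constant of $F$, and the supremum of $\hgt$ on $\supp F$. Distances come from right invariant Riemannian metrics on the groups.

\begin{lem}\label{apriori}
Let $\eta$ be small. In the leaf model of a target of order $q$, for every compactly supported Lipschitz function $F\ge0$ on $Y_q$ and every $i\ge1$,
$$\limsup_{j\to\infty}\ \sup_{\eta\text{-chains}}\int F\,d\mu_j^+\ll_qe^{\eta i}\big(\|F\|_1+e^{-ci}\cN(F)^C\big).$$
The exponents $c,C$ do not depend on $q$.
\end{lem}

\begin{proof}
For finite $q$, we dominate $F$ by its sum over the fibers of $\pi:Y_q\to X$, and regard this sum as a function on $Y$. As $\pi_*\mu_j^+$ does not depend on $b$, this reduces the lemma to $q=\infty$. We may also assume that $t=\ell i$ is large.

For a small fixed $\vartheta>0$ we can write $a_t=\tilde a_{\vartheta t}\,a'_{t'}$, where $t'=(1-mn\vartheta)t$ and $a'$ is the flow of another pair of weights. Put $Z=e^{c_2t}$, where $c_2>0$ is so small that $Z^6\le e^{n\vartheta t/2}$ and that Lemma \ref{first} applies to $a'_{t'}$ whenever $\alpha_k\le Z^4$. Let $y$ be a grid of infinite order with
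\begin{equation}\label{good}
\alpha_k(y)\le Z^4\qquad\text{for all }k\le Z .
\end{equation}
Fix a ball $V\subset B_0$ about the identity. Since $a'_{-t'}Va'_{t'}\subset B_0$,
$$\int_{B_0}F(a_tuy)\,du\ll\int_{B_0^2}\int_VF(\tilde a_{\vartheta t}\,u'\,a'_{t'}uy)\,du'\,du .$$
By Lemma \ref{first}, outside a set of $u$ of measure $O(Z^{-\delta_0/d})$, the grid $y'=a'_{t'}uy$ satisfies $\hgt(y')\le Z^{\delta_0/d}$ and $\alpha_k(y')\le Z^2$ for all $k\le Z$. Then $y'=g(\Z^d+w)$ with $\|g\|\le Z^{\delta_0}$, and $\operatorname{dist}(kw,\Z^d)\gg Z^{-3}$ for $k\le Z$. Hence $\zeta(w,e^{n\vartheta t/2})>Z$, and Theorem \ref{Kim} applies to $y'$.

Mollifying $F$ at a scale $\delta$ changes it by $O(\delta\cN(F))$ and gives a function of Sobolev norm $\ll(\cN(F)/\delta)^C$. Taking $\delta$ to be a small negative power of $Z$, we conclude that
$$\int_{B_0}F(a_tuy)\,du\ll\|F\|_1+e^{-ci}\cN(F)^C .$$
By Lemma \ref{tail}, the grids violating \eqref{good} have $\mu_{j-i}^+$-measure at most $Z^{-1}$ when $j$ is large. Now average Lemma \ref{chain}(2), with $k=i$, over $u\in B_0$.
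\end{proof}

\subsection{Regularity}
By an \emph{$\eta$-triple} $(\mu^-,\mu,\mu^+)$ we mean either the triple $(\mu_j^-,\mu_j,\mu_j^+)$ of an $\eta$-chain in the Haar model, or a weak limit of such triples in a fixed leaf model, along $\eta$-chains whose lengths tend to infinity. There is no escape of mass, so parts (1) and (3) of Lemma \ref{chain} hold for all $\eta$-triples.

\begin{prop}\label{regular}
For every $\beta>0$ and all sufficiently small $\eta$, independently of $q$ and $b$, the three measures of every $\eta$-triple are $\beta$-regular, and $\|\phi\mu^+\|_4\ll1$.
\end{prop}

\begin{proof}
We begin with the $L^4$-bound. Put $\sigma_j=\phi\mu_j^+$ and $P=\Phi a^k\Phi$. By Lemmas \ref{thick} and \ref{chain}(2), there is a constant $L\geq1$, independent of $k$, such that
$$\sigma_j\le LP\sigma_{j-k}\qquad\text{whenever }\eta k\le1 .$$
Let $\Pi$ be the projection onto the constants. The operator $P^*-\Pi$ has norm $O(e^{-ck})$ on $L^2$ by \eqref{gap}, and norm at most $2$ on $L^1$. By interpolation, we can fix $k$ so that its norm on $L^{4/3}$ is at most $1/(2L)$.

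Given a compactly supported Lipschitz function $F_0\ge0$, define
$$F_{i+1}=\max(P^*F_i-\|F_i\|_1,\,0).$$
Then $\|F_i\|_{4/3}\le(2L)^{-i}\|F_0\|_{4/3}$ and $\cN(F_i)\le D^i\cN(F_0)$, where $D$ is a constant. Moreover,
$$\int F_i\,d\sigma_j\le2L\|F_i\|_1+L\int F_{i+1}\,d\sigma_{j-k}.$$
Iterating $N$ times gives
\begin{equation}\label{iter}
\int F_0\,d\sigma_j\le4L\|F_0\|_{4/3}+L^N\int F_N\,d\sigma_{j-Nk}.
\end{equation}
In the Haar model, $\sigma_{j-Nk}=m_q$ when $Nk\ge j$, so the last term tends to $0$ as $N\to\infty$. In the leaf model, apply Lemma \ref{apriori} to $\phi F_N$ with $i=C'N$. Here the integer $C'$ is chosen so that $Le^{-cC'}D^C\le\frac12$. The upper limit of the last term in \eqref{iter}, as $j\to\infty$, is then $\ll_{q,F_0}e^{\eta C'N}2^{-N}$. This tends to $0$ with $1/N$ if $e^{\eta C'}<2$. In both cases, duality gives $\|\phi\mu^+\|_4\le4L$.

For the second part, let $\nu_k=\mu_{j-k}^+$ in the Haar model. In the leaf model, pass to a subsequence along which $\mu_{j-k}^+$ converges to some $\nu_k$ for every $k\ge1$. Then $\mu^+\le e^{\eta k}a^kM^+\nu_k$ by Lemma \ref{chain}(2), and $\|\phi\nu_k\|_2\ll1$ by the first part. Lemmas \ref{thick} and \ref{chain}(3) give, for all $k\ge1$,
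$$\|\phi_\rho\mu^+\|_2\le e^{\eta k}\big(1+o(1)+C\rho^{-C}e^{-ck}\big).$$
With $k=\lceil\eta^{-1/2}+C''\log(1/\rho)\rceil$ and $C''$ a large constant, the right-hand side is at most $(1+o(1))\rho^{-C''\eta}$. Since $\mu^-\le\mu\le\mu^+$ and $\mu^-(Y_q)=1+o(1)$, the proposition follows.
\end{proof}

\begin{rem}\label{compact}
We pass from limits back to finite times as follows. Let $f$ be bounded and upper semicontinuous, and suppose that $\int f\,d\mu<I$ for all $\eta$-triples of a given leaf model. Then there is $j_1$ such that $\int f\,d\mu_j<I$ for all $\eta$-chains of length $j\ge j_1$. Otherwise, a subsequence of counterexamples would converge to an $\eta$-triple violating the bound.
\end{rem}

\section{The escape rate}\label{sec4}
We now apply the results of Section \ref{sec3} to the set of points whose orbits stay in $\cL_\eps$.

\subsection{Extending a chain}
Given $T\in\N$ and an $\eta$-chain $K_0,\dots,K_j$, put $E_0=K_j$ and
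$$E_i=\{\omega\in K_j:y_j(\omega)\in S_\eps(\ell i)\}\qquad(1\le i\le T).$$
Let $O_i$ be the union of the $(j+i)$-cells that meet $E_i$, and $I_i$ the union of those contained in $E_i$. Thus $O_0=K_j$ and $I_i\subset E_i\subset O_i\subset O_{i-1}$.

We say that a statement holds \emph{for long chains} if it holds for all $\eta$-chains in the Haar model, and for all $\eta$-chains of length $j\ge j_1$ in each leaf model. The threshold $j_1$ may depend on $b$ and on parameters already fixed, such as $\eta,\eps,T$, but not on the chain.

\begin{lem}\label{extend}
For each small $\eta$ there is $\eps(\eta)>0$ such that, for $\eps<\eps(\eta)$ and all $q$ and $T$, long chains satisfy
$$\PP(I_{i+1})\ge e^{-\eta/2}\PP(O_i)\qquad(0\le i<T).$$
Consequently, $K_0,\dots,K_j,O_1,\dots,O_{T-1},K$ is an $\eta$-chain for $K=O_T$. The same is true for every Borel union of $(j+T)$-cells $K\subset I_T$ with $\PP(K)\ge e^{-\eta/2}\PP(I_T)$.
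\end{lem}

\begin{proof}
Let $\cH=Y_q\setminus S_\eps(\ell)$. Let $\cZ_0$ be the closure of $B_0\cH$, and for $k\ge1$ let $\cZ_k$ be the closure of $B_k\cH\cap B_kS_\eps(\ell)$.

\medskip\noindent\textbf{Claim.} If $\mu$ is $\frac14$-regular, then $\mu(\cZ_k)\ll\eps^c2^{-k/4}$.

\begin{proof}[Proof of Claim]
The set $D=D_\eps(\ell)$ lies in a cube of radius $R\ll\eps^c$ about the origin. It is preserved when the absolute values of the coordinates are decreased. Hence the $\delta R$-neighborhood of $\partial D$ has volume $\ll\delta R^d$ for bounded $\delta$.

Put $\rho=2^{-k}$ and $\cZ'=(\supp\phi_\rho)\cZ_k$. Elements of $B_k$ and of $\supp\phi_\rho$ are within $O(\rho)$ of the identity. So for $y\in\cZ'$, some point of $\Lambda_y$ is within $O(\rho R)$ of $\partial D$. By \eqref{Siegel}, $m_q(\cZ')\ll\rho R^d$. Therefore
$$\mu(\cZ_k)\le\langle\phi_\rho\mu,\one_{\cZ'}\rangle\ll\rho^{-1/4}(\rho R^d)^{1/2}.\qedhere$$
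\end{proof}

By Proposition \ref{regular} and Remark \ref{compact}, long chains satisfy $\mu_j(\cZ_k)\ll\eps^c2^{-k/4}$ for $0\le k\le T$.

Suppose inductively that $K_0,\dots,K_j,O_1,\dots,O_i$ is an $\eta$-chain, and let $\omega\in O_i\setminus I_{i+1}$. The $(j+i)$-cell of $\omega$ contains a point $\omega'$ with $y_{j+h}(\omega')\in\cH$ for some $0\le h\le i$. This cell also contains a point $\omega''\in E_i$, and $y_{j+h}(\omega'')\notin\cH$ if $h<i$. In either case, $y_{j+h}(\omega)\in\cZ_{i-h}$. Since $\omega\in O_h$,
$$\PP(O_i\setminus I_{i+1})\ll\eps^c\sum_{h=0}^i2^{-(i-h)/4}\PP(O_h)\le\eps^c\,\PP(O_i)\sum_{k\ge0}2^{-k/4}e^{\eta k}\ll\eps^c\,\PP(O_i).$$
For small $\eps$ this gives the asserted inequality. As $I_{i+1}\subset O_{i+1}$, the induction continues.
\end{proof}

\subsection{Multiplicativity}
For $S\subset Y_q$, put
$$S^-=\{y:u^-([-1,1])y\subset S\},\qquad S^+=u^-([-1,1])S ,$$
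so that $M^-\one_{S^-}\le\one_S\le M^-\one_{S^+}$ everywhere.

\begin{lem}\label{future}
Let $\beta>0$, and let $\eps$ be small in terms of $\beta$. For all $q$ and $T$, the set $S=S_\eps(\ell T)$ has measure $p>0$, the functions $p^{-1}\one_{S^\pm}$ are $\beta$-regular, and $\|\phi\one_S\|_4\ll p$.
\end{lem}

\begin{proof}
Interchanging the factors of $\R^m\times\R^n$ preserves $Y_q$ and $m_q$. It turns $a_{-t}$, $Q_\eps$ and $u^-$ into the objects $a_t$, $Q_\eps$ and $u^+$ attached to the weights $(\mb s,\mb r)$. It therefore suffices to prove the statement for
$$\tilde S=a^TS=\{y:a_{-t}y\in\cL_\eps\text{ for }0\le t\le\ell T\},$$
with $\tilde S^\pm$ defined by means of $u^+$.

Apply Lemma \ref{extend} in the Haar model with $j=0$ and $\eta$ small. The map $y_T$ sends $\PP$ to $m_q$, and $E_T=y_T^{-1}(\tilde S)$. Each of $I_T$ and $O_T$ is the last term of an $\eta$-chain, and their measures are within a factor $e^{\eta/2}$ of $p$. Moreover,
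$$I_T^-\subset y_T^{-1}(\tilde S^-)\subset y_T^{-1}(\tilde S^+)\subset O_T^+ ,$$
where $I_T^-$ and $O_T^+$ are as in the definition of a chain. The first inclusion and Lemma \ref{chain}(3) give the lower bound for the mass. The last inclusion and Proposition \ref{regular} give the bounds for the norms.
\end{proof}

\begin{prop}\label{mult}
For every $\gamma>0$ there are $\eta>0$ and $0<\eps_\gamma\le\eps(\eta)$ such that, for $\eps<\eps_\gamma$ and all $q$ and $T$, long chains satisfy
$$e^{-\gamma}p_q(\eps,\ell T)\,\PP(K_j)\le\PP(I_T)\le\PP(O_T)\le e^{\gamma}p_q(\eps,\ell T)\,\PP(K_j).$$
\end{prop}

\begin{proof}
Let $S=S_\eps(\ell T)$ and $p=m_q(S)$. For an $\eta$-triple, Lemma \ref{chain}(1) gives
$$\int M^-\one_{S^-}\,d(M^+\mu^-)\le\mu(S)\le\int M^-\one_{S^+}\,d(M^+\mu^+).$$
By Proposition \ref{regular}, Lemma \ref{future} and Proposition \ref{glue}, we can choose $\eta\le\gamma$ and then $\eps_\gamma$ so that
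$$e^{-\gamma/4}p\le\mu(S)\le e^{\gamma/4}p$$
for all $\eps<\eps_\gamma$, all $q$ and $T$, and all $\eta$-triples.

The set $S$ is closed. Its interior contains $S_{\eps'}(\ell T)$ for $\eps'>\eps$, and $p_q(\eps',\ell T)\to p$ as $\eps'\downarrow\eps$. So by Remark \ref{compact}, long chains satisfy $e^{-\gamma/2}p\le\mu_j(S)\le e^{\gamma/2}p$. Finally, $\PP(E_T)=\mu_j(S)\PP(K_j)$, and Lemma \ref{extend} gives $\PP(O_T)\le e^{\eta/2}\PP(I_T)$.
\end{proof}

In the Haar model, start from $K_0=\Omega$ and extend the chain $N$ times by $T$ steps. If we always choose $K=O_T$, the last set contains $y_0^{-1}(S_\eps(\ell NT))$. If we always choose $K=I_T$, it is contained in that set. Hence
$$\big(e^{-\gamma}p_q(\eps,\ell T)\big)^N\le p_q(\eps,\ell NT)\le\big(e^{\gamma}p_q(\eps,\ell T)\big)^N .$$
Let $N\to\infty$ and then $T\to\infty$, and recall that $p_q$ is monotone in $t$. We find that $\lambda_q(\eps)=-\lim_{t\to\infty}t^{-1}\log p_q(\eps,t)$ exists, and that
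\begin{equation}\label{rate}
|\lambda_q(\eps)\,\ell T+\log p_q(\eps,\ell T)|\le\gamma\qquad(\eps<\eps_\gamma,\ T\in\N).
\end{equation}

\subsection{The proof of Theorem \ref{thm3}}
(1) By \eqref{rate}, $\lambda_q$ is a uniform limit of continuous functions. The points of exact order $q$ equidistribute in $\T^d$ as $q\to\infty$, so $m_q\to m_\infty$ weakly. The boundary of $S_\eps(t)$ in $Y$ is $m_\infty$-null. Thus $p_q(\eps,t)\to p_\infty(\eps,t)$, and \eqref{rate} gives $\lambda_q(\eps)\to\lambda_\infty(\eps)$.

\medskip
(2) Put $t=\ell T$ and $v=\vol D_\eps(t)=2^d\eps(1+t)$. By \eqref{Siegel}, $1-p_q(\eps,t)\le v$. Choosing $T\asymp1/\eps$ with $v\le\frac12$ in \eqref{rate}, we get $\lambda_q(\eps)\ll\eps$.

For the lower bound, let $\cH_0=Y_q\setminus\cL_\eps$. There is a fixed ball that $\Lambda_y$ meets with $m_q$-probability at least $\frac12$, for every $q$. This ball is covered by $O(1/\eps)$ sets $gQ_\eps$ with $g\in G$, namely by long thin boxes centered at the origin. By $G$-invariance, $m_q(\cH_0)\gg\eps$.

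The sides of $Q_\eps$ in the coordinates $1$ and $m+1$ are equal. So by \eqref{Siegel}, the set $\cH_1=(\supp\phi)\cH_0$ has measure $O(\eps)$. Since $\one_{\cH_0}\le\phi\one_{\cH_1}$, it follows from \eqref{gap} that
$$m_q(\cH_0\cap a^{-i}\cH_0)\ll\eps^2+e^{-ci}\eps .$$
For $T=\lceil1/\eps\rceil$, the function $\sum_{i=0}^{T}\one_{\cH_0}(a^iy)$ therefore has mean $\gg1$ and second moment $\ll1$. By the Cauchy--Schwarz inequality, $p_q(\eps,\ell T)\le e^{-c_*}$ for some constant $c_*>0$. If $\gamma\le c_*/2$, then \eqref{rate} gives $\lambda_q(\eps)\gg\eps$.

\medskip
(3) Let $q=\infty$ and $N(y)=\#(\Lambda_y\cap D_\eps(t))$. Averaging over the fibers of $\pi$ and applying Siegel's formula gives $\int N(N-1)\,dm_\infty=v^2$. Thus
$$v-v^2/2\le1-p_\infty(\eps,t)\le v .$$
Given a small $\gamma$, choose $T$ with $v=\sqrt\gamma+O(\eps)$. By \eqref{rate}, all limit points of $\lambda_\infty(\eps)/\eps$ as $\eps\to0$ equal $2^d(1+O(\sqrt\gamma))$. Now let $\gamma\to0$.

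For finite $q$, the set $\Lambda_y$ is preserved by multiplication by $q+1$. If it meets the bounded star-shaped set $D=D_\eps(t)$, then it also meets $D\setminus(q+1)^{-1}D$. So $1-p_q(\eps,t)\le(1-(q+1)^{-d})v$, and the same argument applies. \qed

\medskip
From now on we fix $\gamma=\min(\frac12,c_*/2)$ and the corresponding $\eta$. We choose $\eps_0\le\eps_\gamma$ so small that $\lambda_q(\eps)\ell\le\frac12$ and $\lambda_q(\eps)<\chi$ for all $\eps<\eps_0$ and all $q$. Then \eqref{finite} follows from \eqref{rate} and the monotonicity of $p_q$ in $t$.

\section{Upper bound for the dimension of $\Bad^b(\eps)$}\label{sec5}
In this section we prove the upper bounds in \eqref{formula} and \eqref{product}. By periodicity, we may restrict to $A\in[0,1)^{mn}$. Fix $0<\eps'<\eps<\eps_0$ and $\delta>0$, and put
$$s=mn-\frac{\lambda_q(\eps')-\delta}{\chi}>mn-1 .$$
Choose $T$ with $\delta\ell T\ge2\gamma$. For $b$ of order $q$, let $j_1(b)$ be a threshold for Lemma \ref{extend} and Proposition \ref{mult}, applied with $\eps'$ and $T$.

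\begin{lem}\label{cover}
Let $j_1(b)\le J<j$. The set
$$\cA(b,J,j)=\{A\in[0,1)^{mn}:a_ty_{A,b}\in\cL_{\eps'}\text{ for }\ell J\le t\le\ell j\}$$
can be covered by $O_{J,T}(e^{\chi\ell js})$ cubes of side $e^{-\chi\ell j}$. The implied constant does not depend on $b$.
\end{lem}

\begin{proof}
We may assume that $T$ divides $j-J$. In the leaf model, start with $K_0=\dots=K_J=\Omega$, and extend the chain repeatedly with $K=O_T$. Then $K_j\supset\cA(b,J,j)$. By Proposition \ref{mult} and \eqref{rate},
$$\PP(K_j)\le e^{-(\lambda_q(\eps')-\delta)\ell(j-J)}.$$
The set $K_j$ is a union of boxes whose sides are all at least $\frac12e^{-\chi\ell j}$. So it can be covered by $O(\PP(K_j)e^{\chi\ell jmn})$ cubes of side $e^{-\chi\ell j}$.
\end{proof}

The matrices $A$ for which $(A,b)$ is degenerate lie in countably many affine subspaces of dimension $mn-m<s$. By Lemma \ref{Dani}, the rest of $\Bad^b(\eps)\cap[0,1)^{mn}$ is covered by the sets $\bigcap_{j>J}\cA(b,J,j)$ with $J\ge j_1(b)$. Each of these has upper box dimension at most $s$. Hence $\dim_P\Bad^b(\eps)\le s$.

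Now let $q=\infty$ and $\cB\subset\R^m\setminus\Q^m$. The degenerate pairs with $b\in\cB$ lie in countably many Lipschitz images of $\R^{mn-m}\times\cB$, so their dimension is at most $s+\dim_H\cB$. Fix $\eps''\in(\eps',\eps)$. The other pairs of $\Bad(\eps)$ with $b\in\cB$ are covered by the countably many sets
$$\mathcal E_J=\{(A,b):b\in\cB,\ j_1(b)\le J,\ a_ty_{A,b}\in\cL_{\eps''}\text{ for all }t\ge\ell J\}.$$
Suppose that $(A,b')\in\mathcal E_J$ and $\|b-b'\|\le e^{-\chi\ell j}$. For $0\le t\le\ell j$, the grids $a_ty_{A,b}$ and $a_ty_{A,b'}$ differ by a translation of size at most $e^{-s_1\ell j}$. Therefore $A\in\cA(b,J,j)$, provided that $j$ is large in terms of $J,\eps',\eps''$.

Consider the part of $\mathcal E_J$ that lies over a set of targets of small diameter $\rho$. If this part is nonempty, apply Lemma \ref{cover} with a target $b$ occurring in it and with $e^{-\chi\ell j}\asymp\rho$. This covers it by $O_{J,T}(\rho^{-s})$ cubes of side $\rho$. Applying this to each member of a cover of $\cB$ gives $\dim_H\mathcal E_J\le s+\dim_H\cB$.

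Finally, let $\delta\to0$ and $\eps'\to\eps$. Since $\lambda_q$ is continuous, both upper bounds follow.

\section{Lower bound for the dimension of $\Bad^b(\eps)$}\label{sec6}
In this section we work in the leaf model of a target $b$ of order $q$. We fix $\eps<\eps_0$ and a small $\delta>0$, and write $\lambda=\lambda_q(\eps)$.

\subsection{Thinning in the fastest direction}
For unequal weights, cells are not cubes. To compare the two, we arrange that the chain is thin along every line in the direction $(1,1)$, whose expansion rate is $\chi$.

Given a chain of length $j$ and $T\in\N$, call a \emph{column} the product of an interval of level $j$ in the direction $(1,1)$ with intervals of level $j+T$ in all the other directions. A column lies in a $j$-cell and is a union of $(j+T)$-cells. Let $I'$ be obtained from $I_T$ by removing the columns in which $I_T$ has relative measure greater than
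$$\kappa=e^{-(\lambda-3\delta)\ell T}.$$

\begin{lem}\label{thin}
If $T$ is large, then long chains satisfy $\PP(I')\ge e^{-\eta/4}\PP(I_T)$.
\end{lem}

\begin{proof}
Choose $\eps'<\eps$ with $\lambda_q(\eps')>\lambda-\delta$. Put $S=S_\eps(\ell T)$, $S'=S_{\eps'}(\ell T)$ and
$$f(y)=|\{s\in[-1,1]:u^+(s)y\in S\}| .$$
The function $f$ is bounded and upper semicontinuous.

Conjugation by $a_t$, $t\ge0$, does not expand the groups $u^-(\R)$ and $z(\R)$. So there is $\rho>0$, independent of $T$, such that $u^-(s)z(s')S\subset S'$ whenever $|s|,|s'|\le\rho$. Integrating over these parameters, we get $f(y)\ll_\rho(\Phi\one_{S'})(hy)$ for all $h\in\supp\phi$. Hence $f^2\ll_\rho\phi\big((\Phi\one_{S'})^2\big)$. For an $\eta$-triple, Proposition \ref{regular}, \eqref{dom}, Lemma \ref{future} and \eqref{rate} now give
$$\int f^2\,d\mu\ll_\rho\|\phi\mu\|_2\,\|\Phi\one_{S'}\|_4^2\ll m_q(S')^2\ll e^{-2(\lambda-\delta)\ell T}.$$
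By Remark \ref{compact}, the same bound holds for $\mu_j$ for long chains.

Let $e(\omega)$ be the relative measure of $I_T$ in the column of $\omega$. It equals the relative measure of $I_T$ in the segment of that column through $\omega$ in the direction $(1,1)$. Thus $e(\omega)\le2f(y_j(\omega))$, and
$$\PP(I_T\setminus I')=\int_{K_j}e\,\one_{\{e>\kappa\}}\,d\PP\le\frac4\kappa\,\PP(K_j)\int f^2\,d\mu_j\ll_\rho e^{-(\lambda+\delta)\ell T}\PP(K_j).$$
On the other hand, $\PP(I_T)\gg e^{-\lambda\ell T}\PP(K_j)$ by Proposition \ref{mult} and \eqref{rate}. The lemma follows for large $T$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm2}}
Fix $T$ as in Lemma \ref{thin}, with $\delta\ell T\ge2\gamma+\eta$. Fix $j_0\in T\N$ beyond the thresholds of Lemma \ref{extend}, Proposition \ref{mult} and Lemma \ref{thin}. Choose an integer $\Theta\ge2$ with $\Theta(r_m+s_n)\ge\chi$, and put
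$$s=mn-\frac{\lambda+5\Theta\delta}{\chi}.$$
Suppose, for a contradiction, that $\dim_H\Bad^b(\eps)<s$. Let $J>j_0$ be large. We can cover $\Bad^b(\eps)\cap[0,1]^{mn}$ by open cubes of sides $e^{-\chi\ell i}$, where $i\in T\N$ and $i\ge J$, using at most $e^{\chi\ell is}$ cubes of each index $i$.

Consider the products of an interval of level $i$ in the direction $(1,1)$ with intervals of level $\Theta i$ in all the other directions. Let $V_i$ be the union of those that meet a cube of index $i$, and let $V_i=\varnothing$ when $i$ is not an index. All sides of these products are at most $e^{-\chi\ell i}$, so
\begin{equation}\label{V}
\PP(V_i)\ll e^{-\chi\ell i(mn-s)}=e^{-(\lambda+5\Theta\delta)\ell i}.
\end{equation}

We construct an infinite $\eta$-chain, starting with $K_0=\dots=K_{j_0}=\Omega$. Given the chain up to $j\in T\N$ with $j\ge j_0$, append $O_1,\dots,O_{T-1}$ and
$$K_{j+T}=I'\setminus V_i,\qquad i=(j+T)/\Theta .$$
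This set is a union of $(j+T)$-cells. By Lemmas \ref{extend} and \ref{thin}, the following claim shows that we obtain an $\eta$-chain.

\medskip\noindent\textbf{Claim.} If $J$ is large, then $\PP(K_{j+T})\ge e^{-\eta/4}\PP(I')$ at every stage.

\begin{proof}[Proof of Claim]
We may assume that $i$ is an index and that the claim holds at the earlier stages. By Proposition \ref{mult} and \eqref{rate}, each stage keeps a proportion at least $e^{-2\gamma-\eta/2-\lambda\ell T}\ge e^{-(\lambda+\delta)\ell T}$ of the measure. Hence
$$\PP(I')\ge e^{-(\lambda+\delta)\ell\Theta i}.$$
Fix a line in the direction $(1,1)$. For $j'\in T\N$ with $i\le j'\le j$, the set $K_{j'}$ meets this line in a union of intervals of level $j'$. Thinning at that stage leaves a proportion at most $\kappa$ of each of them. So $I'$ occupies a proportion at most $\kappa^{(\Theta-1)i/T}$ of every interval of level $i$ on the line. The set $V_i$ meets the line in a union of such intervals. By Fubini's theorem and \eqref{V},
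$$\PP(I'\cap V_i)\ll e^{-(\lambda+5\Theta\delta)\ell i}\,e^{-(\lambda-3\delta)\ell(\Theta-1)i}\le e^{-(\lambda+2\delta)\ell\Theta i}\le e^{-\delta\ell\Theta J}\,\PP(I').$$
This proves the claim.
\end{proof}

The closures of the sets $K_j$ in $[0,1]^{mn}$ are nonempty and nested, so they have a common point $A$. Since $\cL_\eps$ is closed, $a_ty_{A,b}\in\cL_\eps$ for all $t\ge\ell j_0$. By Lemma \ref{Dani}, $A\in\Bad^b(\eps)$. But $K_{\Theta i}$ misses every open cube of index $i$, so $A$ lies in no cube of the cover. This contradiction shows that $\dim_H\Bad^b(\eps)\ge s$. Letting $\delta\to0$ and using Section \ref{sec5}, we obtain \eqref{formula}.

If all fibers of a subset of $\R^{mn}\times\R^m$ over a nonempty set $\cB$ have Hausdorff dimension at least $s$, then the subset has dimension at least $s+\dim_H\cB$ \cite[2.10.25]{Fed}. Together with \eqref{formula}, this gives the lower bound in \eqref{product} and completes the proof of Theorem \ref{thm2}.

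Finally, take $\cB=\R^m\setminus\Q^m$ in \eqref{product}. The pairs with rational $b$ form a set of dimension at most $mn$, and $\lambda_\infty(\eps)/\chi<1\le m$. Hence
$$\dim_H\Bad(\eps)=mn+m-\lambda_\infty(\eps)/\chi ,$$
and Theorem \ref{thm1} follows from \eqref{formula}. \qed

\end{document}
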